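# Host–parasite coexistence on scale-free graphs: lifetime, prevalence and finite-size threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stochastic dynamics of hosts and sterilizing parasites is analyzed on preferential attachment graphs with $L$ nodes and any degree exponent $\gamma>2$, without a closure approximation. For every host spreading rate and every sufficiently small parasite spreading parameter $\mu>0$, the two populations are proved to coexist for a time exponential in $L$. The parasite prevalence is of order $\mu^{2\gamma-3}/[\log(1/\mu)]^{\gamma-2}$, and the finite-size threshold is of order $L^{-1/[2(\gamma-1)]}\sqrt{\log L}$. On Barabási–Albert graphs these laws replace the Arrhenius prevalence and the $1/\log L$ threshold suggested by simulations. Consequences for the Susceptible-Infected-Susceptible model are also discussed.

## I. Introduction

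Whether a population persists depends on the geometry of its habitat as well as on its rates of birth and death. A parasite faces a further difficulty: its habitat is another population, which it depletes as it spreads. Rigorous results for such systems mostly concern lattices [1,2].

For a single species on a scale-free graph much is known. Mean field theory predicts that the Susceptible-Infected-Susceptible (SIS) model has no threshold on Barabási–Albert (BA) graphs [3]. This was proved in Ref. [4], where the prevalence was found to be a power of the spreading rate. Configuration models are treated in Refs. [5–7]. On preferential attachment graphs with $\gamma\ge3$, Can [8] obtained the order of the prevalence up to times $\exp[cL/(\log L)^{\gamma-2}]$. The same order governs survival on certain geometric graphs with $\gamma<3$ [9]. Recently, long survival has been proved on configuration models for epidemics with waning immunity [10,11] and for two competing species [12]. In none of these network models does one population live on another.

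Peltomäki, Vuorinen, Alava and Rost [13] studied a host–parasite (HP) model on BA graphs. From singlet and doublet approximations they concluded that the parasite threshold vanishes. Their simulations suggested a prevalence $\exp(-\mathrm{const}/\mu)$ and a finite-size threshold $1/\log L$. We know of no proof for the process itself. The SIS results bound the parasites only from above, and the HP dynamics is not monotone.

Here we establish (i) coexistence for a time exponential in $L$ at arbitrarily small $\mu$, (ii) the exact order of the prevalence, which is $\mu^3/\log(1/\mu)$ on BA graphs, and (iii) the exact order of the finite-size threshold, which is $L^{-1/4}\sqrt{\log L}$ on BA graphs. Section II defines the model and states the results precisely. Section III proves the lower bounds and Section IV the upper bounds. Section V contains a discussion.

## II. Model formulation

### A. States and rates

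Each node is empty ($e$), carries a healthy host ($h$), or carries a parasitized host ($p$). If a node has $n_h$ edges to $h$-nodes and $n_p$ edges to $p$-nodes, its rates are

$$
r_{e\to h}=\lambda n_h,\quad r_{h\to p}=\alpha\mu\, n_p,\quad r_{h\to e}=1,\quad r_{p\to e}=\alpha,\quad r_{p\to h}=\varepsilon. \tag{1}
$$

Here $\lambda,\alpha>0$ and $\varepsilon\ge0$ are fixed. Initially the nodes are independently $h$ or $p$ with fixed probabilities $q_h,q_p>0$, and otherwise empty. The fractions of $h$- and $p$-nodes are $\rho_h(t)$ and $\rho_p(t)$.

Spreading acts per edge, as in the degree-resolved equations of Ref. [13]. The verbal definition there could also be read as a rate independent of the number of occupied neighbors. That reading would cap the host density at $\lambda/(1+\lambda)\approx0.19$ for the simulated parameters, below the reported $0.30$.

We construct the process from independent Poisson clocks. Each directed edge carries *host arrows* at rate $\lambda$ and *parasite arrows* at rate $\alpha\mu$. Each node carries *death marks*, *$\alpha$-marks* and *$\varepsilon$-marks*, which trigger the last three transitions in Eq. (1). The *clocks of a node* are its marks and the arrows pointing into it.

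### B. Graphs

Fix $m\ge2$ and $\gamma>2$, and put

$$\delta=m(\gamma-3),\qquad \nu=1/(\gamma-1),\qquad \chi=1-\nu .$$

The graph $G_L$ has nodes $[L]=\{1,\dots,L\}$. Node $j\ge2$ sends $m$ edges, one after another, to older nodes $t_1(j),\dots,t_m(j)$. Each is chosen with probability proportional to its current degree plus $\delta$. Multiple edges are kept. The BA graph is the case $\gamma=3$.

We write $d_i$ for the degree in $G_L$, and "w.h.p." for "with probability tending to one as $L\to\infty$". Constants $c,C$, and those implied by $\lesssim$ and $\asymp$, depend only on the fixed parameters and not on $\mu$ or $L$.

Two known facts are used (Ref. [14] for $\gamma\ge3$; Ref. [15], Chap. 5, in general).

**(G1)** Let $\psi_j\sim\mathrm{Beta}(m+\delta,(2j-3)m+(j-1)\delta)$, $j\ge2$, be independent. Put $S_n=\prod_{j=2}^n(1-\psi_j)^{-1}$, $w_1=1$ and $w_j=\psi_jS_j$. The graph can be generated so that, given these weights, all $t_a(j)$ are independent and $\mathbb P(t_a(j)=i)=w_i/S_{j-1}$ for $i<j$.

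**(G2)** The fraction of nodes of degree $d$ converges in probability to a law $P(d)\asymp d^{-\gamma}$, $d\ge m$, with mean $2m$. Consequently, for each $\eta>0$ there is $\eta'>0$ such that w.h.p. any $\eta' n$ nodes of $G_n$ have total degree at most $\eta n$.

We record three consequences of the definitions. First, $\mathbb E\psi_j=\chi/j+O(j^{-2})$ and $\mathbb E\psi_j^2=O(j^{-2})$, so $S_n/n^\chi$ almost surely has a positive finite limit. Also $j\psi_j$ converges in law to a Gamma variable. The strong law of large numbers then gives:

**(G3)** For each $\eta>0$ there is a nonrandom $\theta>0$ such that, almost surely for large $n$, all but $\eta n$ nodes $i\le n$ have $w_i\ge\theta S_n/n$.

Second, each edge sent by $j>i$ multiplies the mean of the $r$th rising factorial of $d_i+\delta$ by $1+r/[(2m+\delta)j+O(1)]$. Hence for every integer $r\ge1$,

$$\mathbb E\, d_i^{\,r}\le C_r(L/i)^{r\nu}. \tag{2}$$

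Third, let $J(n)$ count the nodes that send at least two edges into $[n]$. For $j>n$ we have $\mathbb E(S_n/S_{j-1})^2=\prod_{n<i<j}\mathbb E(1-\psi_i)^2\lesssim(n/j)^{2\chi}$, so

$$\mathbb E J(n)\lesssim n+\sum_{n<j\le L}(n/j)^{2\chi}. \tag{3}$$

### C. Results

Define

$$f(\mu)=\frac{\mu^{2\gamma-3}}{[\log(1/\mu)]^{\gamma-2}},\qquad \mu_*(L)=L^{-\nu/2}\sqrt{\log L}.$$

**Theorem.** There are $\mu_0,c,C>0$ such that the following hold.

(i) For each $\mu\in(0,\mu_0]$ there is $\kappa=\kappa(\mu)>0$ such that, w.h.p., $\rho_h(t)\ge c$ and $\rho_p(t)\ge cf(\mu)$ for all $t\le e^{\kappa L}$.

(ii) For each $\mu\in(0,\mu_0]$ and any $t_L\to\infty$, $\limsup_L\mathbb E\rho_p(t_L)\le Cf(\mu)$.

(iii) Let $\mu=\mu(L)\le\mu_0$ and fix any $s_0>1$. If $\mu/\mu_*\to0$, the parasites are w.h.p. extinct at time $L^{s_0}$. If $\mu/\mu_*\to\infty$, they are w.h.p. present at that time.

The time scale in (i) is optimal up to the value of $\kappa$. Indeed, with probability at least $e^{-CL}$, a unit time interval contains an $\alpha$-mark at every node and no parasite arrow.

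## III. Block construction

In the SIS model an isolated star with $k$ leaves sustains the infection for a time exponential in $k$ [4]. This fails for the HP model. A parasitized center stays parasitized for a time $\log(2k)/\min(1,\alpha)$ with probability $k^{-O(1)}$. No leaf is colonized meanwhile, so with probability at least $1/2$ all leaves end up empty. Each infection of the center thus has a polynomially large chance of being the last.

The neighbors of a hub must therefore be restocked from elsewhere. We build a bounded-degree *reservoir* on which hosts persist whatever the parasites do, and then attach a network of hubs to it. The use of embedded expanders follows Ref. [7].

### A. Expanding subgraphs

Expansion of preferential attachment graphs [16] and the pruning of faulty expanders [17] are known ideas. We prove the version needed here. Let $e(A,B)$ count the edges between $A$ and $B$, and let $\mathcal H(x)=-x\log x-(1-x)\log(1-x)$.

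**Lemma 1.** For each $\xi\in(0,1/4]$ there are $\sigma,\eta>0$ such that w.h.p. $G_n$ has the following property. For every $B\subset[n]$ with $|B|\le\eta n$ there is $U\subset[n]\setminus B$ with $|U|\ge(1-\xi)n$ and

$$e(A,U\setminus A)\ge\sigma|A|\qquad\text{for all }A\subset U,\ |A|\le n/4 .$$

*Proof.* Condition on the weights and consider a set $Q$ with $\xi n/2\le|Q|\le n/2$. It separates at least $\xi n^2/4$ pairs $i<j$. By (G3), at least $\xi n^2/8$ of these have $\mathbb P(t_2(j)=i)\ge\theta/n$. By the Chernoff bound, the probability that fewer than $\theta\xi n/16$ second edges leave $Q$ is at most $e^{-\theta\xi n/64}$.

The first edges form a spanning tree, independent of the second edges. A set is determined, up to complement, by the tree edges leaving it. Hence at most $2e^{\mathcal H(\phi)n}$ sets are left by fewer than $\phi n$ tree edges. Choose $\phi\le\theta\xi/16$ with $\mathcal H(\phi)<\theta\xi/64$. A union bound shows that w.h.p. every $Q$ in the stated size range has $e(Q,[n]\setminus Q)\ge\phi n$.

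By (G2), choose $\eta\le\xi/2$ so that any $\eta n$ nodes have total degree at most $\phi n/2$. Put $\sigma=\phi/2$. Let $Q$ be a largest subset of $[n]\setminus B$ with $|Q|\le n/2$ and $e(Q,[n]\setminus(B\cup Q))\le\sigma|Q|$. Then $e(Q,[n]\setminus Q)<\phi n$, so $|Q|<\xi n/2$. Take $U=[n]\setminus(B\cup Q)$. A set $A$ violating the claim could be added to $Q$, contradicting maximality. ∎

### B. Reservoir, feeders and hubs

**The reservoir.** Let $M=\lfloor\varrho L\rfloor$, with $\varrho\le1/4$ chosen below. By (G2), fix $\xi\le 1/4$ so that w.h.p. any $\xi M$ nodes have total degree at most $M/20$ in $G_{2M}$. Take $\sigma$ and $\eta\le1/20$ from Lemma 1, and put $D_0=\lceil16m/\eta\rceil$. These constants depend only on $m$ and $\gamma$.

Now let an integer $K$ be given, and let $D$ be a further constant. A *leaf* of $v\le2M$ is a node $j>2M$ with $t_1(j)=v$ and $d_j\le D$. Call $v\le 2M$ *fit* if it has degree at most $D_0$ in $G_{2M}$, has $d_v\le D$, and has at least $K$ leaves.

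We choose $\varrho$ and then $D$, both depending on $K$, so that w.h.p. at most $\eta M$ nodes are unfit. There are four contributions, each at most $\eta M/4$.

1. At most $4mM/D_0$ nodes have degree above $D_0$ in $G_{2M}$.
2. By (G3), at most $\eta M/4$ nodes have $w_v<\theta S_{2M}/(2M)$.
3. Every node with larger weight receives on average at least $c\theta\varrho^{-\nu}$ first edges from $(L/2,L]$. For small $\varrho$ it receives fewer than $K$ with probability at most $\eta/16$. Changing one edge changes the number of such nodes by at most one. By the bounded difference inequality [18], there are w.h.p. at most $\eta M/4$ of them.
4. At most $2mL/D$ nodes have $d_j>D$. Each can spoil only itself and $t_1(j)$, so a large $D$ suffices.

Apply Lemma 1 to $G_M$, with $B$ the unfit nodes of $[M]$, and select $U$ by a fixed rule. Put

$$I=\{j\in(M,2M]:t_1(j)\le M\},\qquad W=\{j\in I: j\text{ fit},\ t_2(j)\in U\}.$$

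Since $(S_M/S_{2M})^2\to4^{-\chi}>1/4$, w.h.p. at least $M/5$ nodes of $(M,2M]$ send their first two edges into $[M]$. At most $M/20$ of them have $t_2(j)\notin U$, and at most $M/20$ are unfit. Thus $|W|\ge M/10$.

The reservoir $H$ has node set $U\cup W$. Its edges are those of $G_M$ inside $U$ and the second edges of $W$. Its degrees are at most $D_0$. Each node of $H$ forms a *star* with $K$ of its leaves, and these stars are disjoint.

Let $\partial A$ be the set of $H$-neighbors of $A$ outside $A$. With $\sigma_1=\min(\sigma,1)/[2D_0(D_0+1)]$,

$$|\partial A|\ge\sigma_1|A|\qquad\text{for all }A\subset H,\ |A|\le M/4. \tag{4}$$

If $|A\cap U|\ge|A|/[2(D_0+1)]$, this follows from Lemma 1. Otherwise more than $|A|/2$ nodes of $A\cap W$ have their $H$-neighbor outside $A$. Note that $\sigma_1$ and $D_0$ do not depend on $K$.

**Feeders.** The *feeders* of $x\le M$ are the nodes of $F(x)=\{j\in W:t_1(j)=x\}$. Different nodes have disjoint sets of feeders. Let $n_x=|\{j\in I:t_1(j)=x\}|$.

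Given the weights, $I$ and all other edges, the endpoints $(t_1(j))_{j\in I}$ are independent and identically distributed. Permuting them uniformly at random therefore preserves the law of the graph. It changes no degree, no leaf and no edge of $G_M$, and so it changes neither $U$ nor $W$. Hence, given everything except the permutation, $|F(x)|$ is hypergeometric with mean

$$n_x|W|/|I|\ge n_x/10 .$$

In particular, $n_1$ has conditional mean at least $M/S_{2M}$. So there is an almost surely positive function $\zeta$ of the weights such that w.h.p.

$$|F(1)|\ge\zeta L^\nu. \tag{5}$$

**Hubs.** Take $\sigma',\eta'$ from Lemma 1 with $\xi=1/4$. For a large fixed $k$ put

$$N=\lfloor c_1Mk^{1-\gamma}\rfloor. \tag{6}$$

By (G3), for all but $\eta'N/4$ nodes $x\le N$ the conditional mean of $n_x$ is at least $c(M/N)^\nu$. This exceeds $40k$ if the constant $c_1\le1/4$ is small.

For large $k$, such a node has $n_x<20k$ with probability at most $\eta'/8$. Given $n_x\ge20k$, it has $|F(x)|<k$ with probability at most $\eta'/8$. The bounded difference inequalities for independent variables and for permutations [18] show that w.h.p. each kind of failure affects at most $\eta'N/4$ nodes. At most $\eta'N/4$ further nodes have degree above $8m/\eta'$ in $G_N$.

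Apply Lemma 1 to $G_N$, with $B$ the set of all these exceptions. We obtain at least $3N/4$ *hubs*, for each of which we keep exactly $k$ feeders. The graph on the hubs expands and has bounded degrees. Choosing edges greedily therefore gives a constant $\sigma_2>0$ with the following property:

**(M)** Every set of $\lfloor N/4\rfloor$ hubs is joined to the remaining hubs by at least $\sigma_2N$ disjoint edges.

For the rest of this section we condition on a graph with these properties.

### C. Hosts in the reservoir

**Lemma 2.** There are $T,K,b,\mu_0>0$ such that for all $\mu\le\mu_0$, all integers $n\ge0$, and all $F\subset H$ with $|F|\le M/4$,

$$\mathbb P\big(F\text{ contains fewer than }b|F|\ h\text{-nodes at time }nT\big)\le(n+1)e^{-b|F|}. \tag{7}$$

*Proof.* Divide time into blocks of length $T$ and consider the block $[0,T]$. Fix $s<1/3$. For $t'\ge t+1$, say that $u\in H$ *relays from $t$ to $t'$* if both of the following hold.

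- The node $u$ has no death mark in $[t,t+2s]\cup[t'-s,t']$.
- Some leaf in its star has no death mark in the block, has an $\alpha$-mark in $[t,t+s]$, receives a host arrow from $u$ in $[t+s,t+2s]$, and sends a host arrow to $u$ in $[t'-s,t']$.

Suppose that no parasite arrow enters the star during the block, and that $u$ is $h$ at time $t$. The leaf is cleared of any parasite, is colonized, and then recolonizes $u$ if necessary. So $u$ is $h$ at time $t'$, whatever the initial states of the leaves. A relay fails with probability at most $3s+(1-q')^K$, where $q'=e^{-T}(1-e^{-\alpha s})(1-e^{-\lambda s})^2$.

For neighbors $u,v$ in $H$, let $t_{uv}$ be the time of the first host arrow $u\to v$ after the first $\alpha$-mark at $v$ following time 1. This time is independent of the clocks used by the relays. Let $E(v)$ be the event that:

- no parasite arrow enters the star of $v$ or of any $H$-neighbor of $v$ during the block;
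- $v$ relays from $0$ to $T$;
- for each $H$-neighbor $u$, we have $t_{uv}\le T-1$, $u$ relays from $0$ to $t_{uv}$, and $v$ relays from $t_{uv}$ to $T$.

On $E(v)$, if $v$ or one of its $H$-neighbors is $h$ at time $0$, then $v$ is $h$ at time $T$. Moreover,

$$\mathbb P(E(v)^c)\le D_0\,\mathbb P(t_{uv}>T-1)+(2D_0+1)[3s+(1-q')^K]+(D_0+1)(K+1)D\alpha\mu T .$$

Choose $T$, $s$, $K$ (which fixes $D$) and $\mu_0$, in this order. The bound is then below any prescribed $\eta_1>0$.

The events $E(v)$ for nodes at mutual $H$-distance at least 3 use disjoint clocks. Let $A\subset H$ have size $r\le M/4$, and put $A'=\{v\in A:E(v)\text{ holds}\}$. For small $\eta_1$, depending only on $\sigma_1$ and $D_0$,

$$\mathbb P(|A\setminus A'|>\sigma_1r/2)\le2^r\eta_1^{\,\sigma_1r/[2(D_0^2+1)]}\le e^{-r}.$$

Outside this event, Eq. (4) gives $|A'\cup\partial A'|\ge(1+\sigma_1)(1-\sigma_1/2)r\ge r$. If $A$ has no $h$-node at the end of the block, then $A'\cup\partial A'$ had none at its start. The set $A'$ is independent of the configuration at the start.

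Let $u_n(r)$ be the largest probability that a given $r$-set of $H$ has no $h$-node at time $nT$. We have shown that $u_{n+1}(r)\le u_n(r)+e^{-r}$. Since $u_0(r)\le e^{-q_hr}$, it follows that $u_n(r)\le(n+1)e^{-q_hr}$.

Finally, sum over the possible sets of fewer than $b|F|$ $h$-nodes in $F$. This gives Eq. (7) whenever $b<1/2$ and $\mathcal H(b)-q_h(1-b)\le-b$. ∎

### D. Parasites at a hub

Consider a node $x$ with $k$ chosen feeders. Call it *fed* if at least $bk$ of them are $h$, and *lit* if at least $a\mu k$ of them are $p$. The constant $a\le q_p/2$ is fixed in the proof below. Decrease $\mu_0\le1/e$ so that $\alpha\mu_0DT\le1/2$.

**Lemma 3.** There are $a,c_2,C_2>0$ such that the following hold for $\mu\le\mu_0$ and $\mu^2k\ge C_2$. Fix the configuration at the start of a block, and suppose that $x$ is fed and lit.

(a) There is an event of probability at least $1-e^{-c_2\mu^2k}$ on which $x$ is lit at the end of the block. It depends only on the clocks of $x$ and its feeders.

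(b) If $y$ is a fed hub adjacent to $x$, there is an event of probability at least $c_2\mu$ on which $y$ is lit at the end of the block. It depends only on the clocks of $x$, $y$ and their feeders.

*Proof.* A node is *quiet* in an interval if it has no mark there. A node is quiet throughout the block with probability $q=e^{-(1+\alpha+\varepsilon)T}$. Split the $h$-feeders into two groups of size at least $bk/3$, and define:

- *Sources* are the quiet members of the first group that receive no parasite arrow. They stay $h$.
- *Targets* are the quiet members of the second group. They stay occupied, and stay $p$ once parasitized.
- *Donors* are the quiet $p$-feeders. They stay $p$.

Feeders have degree at most $D$, so each member of the first group is a source with probability at least $q/2$. Except with probability $3e^{-ca\mu k}$, there are at least $qbk/12$ sources, $qbk/12$ targets and $qa\mu k/2$ donors. Condition on these sets. This reveals neither the clocks of $x$ nor the arrows into the targets.

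(a) Cut the block into $r=\lceil a^2\mu^2k\rceil$ equal slots. Call a slot *good* if $x$ is quiet in it, receives a host arrow from a source in its first third, and receives a parasite arrow from a donor in its second third. Then $x$ is $p$ throughout the last third, whatever its earlier state.

When $a^2C_2\ge1$, the mean numbers of these two kinds of arrows are at least $\lambda qbT/(72a^2)$ and $\alpha qT/(12a)$. Take $a$ so small that both exceed 2 and $a\le qb\alpha T/576$. For large $C_2$, the slots are then independently good with probability at least $1/2$. Except with probability $e^{-r/16}$, the last thirds of the good slots have total length at least $T/12$.

During this set of times, each target independently receives a parasite arrow from $x$ with probability at least $\alpha\mu T/24$. The mean number of targets hit is at least $2a\mu k$. So at least $a\mu k$ are hit, except with probability $e^{-a\mu k/4}$. Adding the failure probabilities proves (a).

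(b) Require the above numbers of sources and donors for $x$, and of sources and targets for $y$. Require also that:

- $x$ and $y$ are quiet in the block;
- each receives a host arrow from one of its sources in the first quarter;
- $x$ receives a parasite arrow from a donor in the second quarter;
- there is a parasite arrow $x\to y$ in the third quarter.

The last requirement has probability of order $\mu$, and the others have probability bounded below. On this event $y$ is $p$ throughout the last quarter, and the final step of (a) applies to its targets. ∎

### E. Coexistence

Take $k=\lceil C_1\mu^{-2}\log(1/\mu)\rceil$, with $C_1$ so large that

$$\mu^2k\ge C_2,\qquad e^{-c_2\mu^2k}\le\mu^2,\qquad b\mu^2k\ge2 .$$

Let $N$ be given by Eq. (6). Then $Nk\le M/4$.

If $\lceil\mu^2N\rceil$ hubs are unfed, the union of their feeders has a fraction less than $b$ of $h$-nodes. By Eq. (7) and a union bound over the sets of hubs,

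$$\mathbb P(\text{at least }\mu^2N\text{ hubs are unfed at time }nT)\le2^N(n+1)e^{-b\mu^2kN}\le(n+1)e^{-N}. \tag{8}$$

Initially the hubs are independently lit with probability at least $1/2$, so w.h.p. at least $N/4$ are lit. Suppose that at time $nT$ fewer than $\mu^2N$ hubs are unfed, and that a set $A$ of $\lfloor N/4\rfloor$ hubs is lit.

*Losses.* The events of Lemma 3(a) are independent for different hubs. Except with probability $e^{-c\mu^2N}$, at most $3\mu^2N$ hubs of $A$ are unlit at time $(n+1)T$.

*Gains.* By (M), at least $(\sigma_2-\mu^2)N$ disjoint edges leave $A$ and have both ends fed. The events of Lemma 3(b) are independent for these edges. Except with probability $e^{-c\mu N}$, at least $c\mu N$ hubs outside $A$ are lit at time $(n+1)T$.

For small $\mu_0$ the gains exceed the losses. Since $N$ is proportional to $L$, we may sum these error probabilities and Eq. (8) over $n\le e^{\kappa L}/T+1$, provided $\kappa(\mu)$ is small. Thus w.h.p. at least $\lfloor N/4\rfloor$ hubs are lit at all these block times, and

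$$\rho_p(nT)\ge\frac{\lfloor N/4\rfloor\,a\mu k}{L}\gtrsim\mu k^{2-\gamma}\asymp f(\mu). \tag{9}$$

Equation (7) with $|F|=\lfloor M/4\rfloor$ likewise gives at least $cL$ $h$-nodes in $H$ at all these times.

Within a block, quiet $p$-nodes keep their state. So do quiet $h$-nodes of $H$ that receive no parasite arrow. By the Chernoff bound a fixed fraction of each population therefore persists through the block, except with probability exponentially small in $L$. After decreasing $\kappa$, this proves part (i).

For the survival statement in (iii), use node 1 alone, with $k=\lfloor\zeta L^\nu\rfloor$ feeders from Eq. (5). If $\mu/\mu_*\to\infty$, then $\mu^2k/\log L\to\infty$, and node 1 is w.h.p. lit initially. By Lemmas 2 and 3(a), the probability that it becomes unlit at one of the first $n$ block times is at most

$$(n+1)^2e^{-bk}+ne^{-c_2\mu^2k}.$$

This tends to zero when $n$ is any fixed power of $L$.

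## IV. Comparison with the SIS model

Use the parasite arrows as infections and the $\alpha$-marks as recoveries, and start with every node infected. The resulting SIS process contains all $p$-nodes at all times. After rescaling time by $\alpha$, it has infection rate $\mu$ and recovery rate 1.

Let $x_v(t)$ be the probability that $v$ is infected in this process. It decreases in $t$. For $\omega>0$ put $\hat x_v=\omega\int_0^\infty e^{-\omega t}x_v(t)\,dt$. Then $\hat x_v\le1$ and $x_v(1/\omega)\le2\hat x_v$.

### A. Elimination of the low-degree nodes

Let $Z$ be the set of nodes with degree above a cutoff $\Delta_0$, and let $\Lambda$ be its complement. Let $\mathsf A$ be the adjacency matrix, whose entries are at most $m$. Write $\mathsf A_0$ for its $\Lambda\times\Lambda$ block and $\Gamma$ for its $\Lambda\times Z$ block, with columns $g_z$. For any vector $\varphi$ on $Z$,

$$\|\mathsf A_0\|\le2\sqrt{m\Delta_0},\qquad\|\Gamma\varphi\|^2\le4m\sum_{z\in Z}d_z\varphi_z^2. \tag{10}$$

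To see this, split the edges according to which end sent them, and apply the Cauchy–Schwarz inequality at each node of $\Lambda$. Such a node sends at most $m$ edges and receives at most $\Delta_0$. For example, the edges sent from $Z$ contribute a vector of squared norm at most $m\Delta_0\sum_z\varphi_z^2\le m\sum_zd_z\varphi_z^2$.

Assume $\vartheta=2\mu\sqrt{m\Delta_0}\le1/2$. Then $R=(1-\mu\mathsf A_0)^{-1}$ has nonnegative entries, $\|R\|\le2$ and $\|R-1\|\le2\vartheta$. The standard linear bound $\dot x\le-x+\mu\mathsf Ax$ [19] gives

$$\hat x_\Lambda\le R(\omega\mathbf 1+\mu\Gamma\hat x_Z). \tag{11}$$

A linear bound is too weak at the nodes of $Z$, where the infection saturates. For these we use the following.

**Lemma 4.** For $y\ne z$ in $Z$ put $Q_{yz}=\mu\mathsf A_{yz}+\mu^2g_y\cdot Rg_z$, and put $Q_{yy}=0$. Then for $y\in Z$,

$$\hat x_y\le e^{4m\mu^2d_y}\Big[\omega(1+\mu g_y\cdot R\mathbf 1)+\sum_{z\in Z}Q_{yz}\hat x_z\Big]. \tag{12}$$

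*Proof.* Let $\pi(t)$ be the probability of an infection path from $(y,0)$ to $(y,t)$ inside $\Lambda\cup\{y\}$. We first bound $\int_0^\infty\pi(t)\,dt$.

Dominate the infection in $\Lambda$ by independent branching random walks. Their particles die at rate 1 and give birth along each edge at rate $\mu$. Let $y$ launch such a family along each of its edges to $\Lambda$ at rate $\mu$, whether or not $y$ is infected.

Regard a family as *in service* from its launch until its last birth onto $y$, with service time zero if there is no such birth. The families form an $M/G/\infty$ queue with some arrival rate $r_0$. Bounding the time of the last birth by the sum of the times of all births onto $y$, the load $\varpi$ satisfies

$$\varpi\le\int_0^\infty t\,\mu^2g_y\cdot e^{-t(1-\mu\mathsf A_0)}g_y\,dt=\mu^2g_y\cdot R^2g_y\le4m\mu^2d_y .$$

After a recovery mark at $y$ that falls in an idle period, $y$ is never infected again. The idle time before this mark has mean 1. It is interrupted on average by $r_0$ busy periods, each of mean length $(e^\varpi-1)/r_0$. Hence $\int_0^\infty\pi(t)\,dt\le e^\varpi$.

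Next, call an arrow into $y$ an *entrance* if it ends an infection path that starts at time 0 and has not visited $y$ since its last visit to $Z\setminus\{y\}$ (or since time 0, if there is no such visit). Let $\iota(t)$ be the mean rate of entrances. The argument for Eq. (11), with the source $y$ omitted, gives

$$\hat\iota\le\omega\mu\,g_y\cdot R\mathbf 1+\sum_zQ_{yz}\hat x_z .$$

Every infection path to $(y,t)$ ends with a segment inside $\Lambda\cup\{y\}$ that begins at $(y,0)$ or at an entrance. Clocks in disjoint time intervals are independent, so

$$x_y(t)\le\pi(t)+\int_0^t\iota(t')\pi(t-t')\,dt' .$$

Taking the transform gives Eq. (12). ∎

### B. Prevalence

For $\gamma\ge3$ we quote Theorem 1.1 of Ref. [8]. For small $\mu$, the SIS density from full occupancy is w.h.p. at most $Cf(\mu)$ at any times $t_L\to\infty$ with $t_L\le\exp[c\mu^2L/(\log L)^{\gamma-2}]$. Since the mean density decreases in time, part (ii) follows.

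Now let $2<\gamma<3$. Put $\ell=\log(1/\mu)$ and $\omega=1/(\alpha t_L)\to0$, and set

$$\kappa_0=\min\Big\{\frac{3-\gamma}8,\gamma-2\Big\},\qquad\Delta_0=\mu^{-7/4},\qquad\Delta=\frac{\kappa_0\,\ell}{8m\mu^2}.$$

Then $\vartheta\asymp\mu^{1/8}$. On $Y=\{y\in Z:d_y\le\Delta\}$, the prefactor in Eq. (12) is at most $\mu^{-\kappa_0/2}$. By (G2), w.h.p., for $\Delta'\in\{\Delta_0,\Delta\}$,

$$\sum_{d_v>\Delta'}d_v^{\,r}\lesssim L\Delta'^{\,r+1-\gamma}\quad(r=0,1),\qquad\sum_{d_v\le\Delta'}d_v^{\,r}\lesssim L\Delta'^{\,r+1-\gamma}\quad(r=2,3).$$

We work on this event. Its complement contributes $o(1)$ to the mean prevalence.

Let $V=\sum_{z\in Z}d_z\hat x_z$. Insert $R=1+\mu\mathsf A_0R$ in Eq. (11), and use Eq. (10) with $\hat x_z^2\le\hat x_z$. This gives

$$\sum_{v\in\Lambda}\hat x_v\le2\omega L+\mu V+4\mu^2\|\mathsf A_0\mathbf 1\|\sqrt{mV}\le2\omega L+2\mu V+4m\mu^3\|\mathsf A_0\mathbf 1\|^2 .$$

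Also $\sum_Z\hat x_z\le V/\Delta_0\le\mu V$ and $\|\mathsf A_0\mathbf 1\|^2\lesssim L\Delta_0^{3-\gamma}$. Hence

$$\sum_v\hat x_v\le3\mu V+CL\mu^{2\gamma-3+(3-\gamma)/4}+o(L). \tag{13}$$

Using Eq. (12) on $Y$ and $\hat x_z\le1$ elsewhere,

$$V\le CL\Delta^{2-\gamma}+\mu^{-\kappa_0/2}\sum_{y\in Y,\,z\in Z}d_yQ_{yz}+o(L). \tag{14}$$

Write $g_y\cdot Rg_z=g_y\cdot g_z+g_y\cdot(R-1)g_z$. The product $g_y\cdot g_z$ counts two-edge paths $y$–$v$–$z$ with $v\in\Lambda$. Let $J_Z$ count the nodes that send at least two edges into $Z$. The sum in Eq. (14) then splits into five parts. The last column below gives their size, up to constants, in units of $L\ell\mu^{2\gamma-4}$.

| Part | Upper bound | Size |
|---|---|---|
| direct edges | $2m\mu\Delta\lvert Z\rvert$ | $\mu^{(5-\gamma)/4}$ |
| $R-1$, by Eq. (10) | $8m\vartheta\mu^2\big(\sum_Yd_y^3\big)^{1/2}\big(\sum_Zd_z\big)^{1/2}$ | $\mu^{(3-\gamma)/8}$ |
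| $y$ sends an edge to $v$ | $m\mu^2\Delta_0\sum_Yd_y$ | $\mu^{(3-\gamma)/4}$ |
| $v$ sends to $y$, and $z$ to $v$ | $m^2\mu^2\Delta\lvert Z\rvert$ | $\mu^{(9-\gamma)/4}$ |
| $v$ sends both edges | $m^2\mu^2\Delta J_Z$ | $\mu^{\gamma-2}$ in mean |

For the last row, take $n=\lceil L\mu^{3(\gamma-1)/2}\rceil$. We have $J_Z\le J(n)+\sum_{i>n}d_i\mathbf 1\{d_i>\Delta_0\}$. Since $2\chi<1$, Eq. (3) gives $\mathbb EJ(n)\lesssim L(n/L)^{2\chi}\asymp L\mu^{3(\gamma-2)}$. By Eq. (2) with $r=19$, the second term has mean at most $CL\mu^{-3r/2}\Delta_0^{1-r}=CL\mu^3$, which is smaller.

Every entry in the last column is at most $\mu^{\kappa_0}$. The first term of Eq. (14) therefore dominates, and $\mathbb EV\lesssim Lf(\mu)/\mu$. Equation (13) now proves part (ii).

### C. Finite-size threshold

Let $\gamma>2$ and $\mu/\mu_*\to0$. Summing Eq. (2) over $i$ with $r\nu>1$ shows that $d_{\max}/L^\nu$ is bounded in probability. Hence $\mu^2d_{\max}=o(\log L)$ in probability. The prefactor in Eq. (12) and $\mu\|\Gamma\|$ are then both at most $L^{o(1)}$.

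Take a small constant $s>0$, and put $\Delta_0=L^{\nu(1-s)}$ and $n=\lceil L^{2s}\rceil$. Then $\vartheta\le L^{-\nu s/2+o(1)}$. By Eq. (2) with large $r$,

$$\mathbb P(Z\not\subset[n])\le C_rL^{1-r\nu s}\to0 .$$

By Eq. (3) and Markov's inequality, w.h.p. $J(n)\le L^{5s+\max(0,1-2\chi)}$.

The number of two-edge paths between distinct nodes of $Z$ is at most $m^2n^3+m^2J(n)$. The two terms correspond to a middle node inside or outside $[n]$. Bounding the three parts of $Q$ separately, and using Eq. (10) for the last,

$$\|Q\|\le m\mu n+m^2\mu^2[n^3+J(n)]+8m\vartheta\mu^2d_{\max}.$$

We have $\mu^2\le L^{-\nu}\log L$ and $\max(0,1-2\chi)<\nu$. So for small $s$, w.h.p. $\|Q\|\le L^{-c}$.

The term containing $Q$ in Eq. (12) can thus be absorbed into the left side, which gives $\|\hat x_Z\|\le\omega L^{1/2+o(1)}$. Equation (11) gives the same bound for $\hat x_\Lambda$. Therefore

$$\sum_vx_v(1/\omega)\le2\sqrt L\,\|\hat x\|\le\omega L^{1+o(1)} .$$

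With $\omega=1/(\alpha L^{s_0})$ and $s_0>1$, the right side tends to zero. This is the extinction statement in (iii), and the theorem is proved.

## V. Discussion

The vanishing parasite threshold predicted in Ref. [13] holds for the stochastic process itself. It holds for arbitrarily slow hosts, for any parasite-induced death rate, and for every $\gamma>2$. In particular it holds for $\gamma>3$, where the degrees have finite variance.

The two scaling forms proposed there do not hold asymptotically for the dynamics of Eq. (1). On BA graphs, parts (i) and (ii) give

$$\mathbb E\rho_p\asymp\frac{\mu^3}{\log(1/\mu)}$$

for all times $t_L\to\infty$ up to $e^{\kappa L}$. This is far larger than $\exp(-\mathrm{const}/\mu)$. Part (iii) gives a threshold of order $L^{-1/4}\sqrt{\log L}$, far smaller than $1/\log L$. These are limit statements in continuous time, and they do not assess the fits at the sizes that were simulated.

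The orders agree with those of the SIS model, but the mechanism has an extra ingredient. Hubs of degree $\mu^{-2}\log(1/\mu)$ carry the parasites, as they carry the infection in Refs. [6,8]. They can do so only because a separate network of bounded degree keeps restocking their neighbors with hosts.

Since the SIS process contains the parasites, and our upper bounds were proved for it, the results also apply to that model started from full occupancy. Its lifetime on these graphs is exponential in $L$, which removes the logarithmic loss in Ref. [8]. The prevalence law of Ref. [8] extends, in mean, to $2<\gamma<3$. The power $L^{-\nu/2}$ in $\mu_*$ is the familiar spectral scale [19,20], and part (iii) identifies the additional factor $\sqrt{\log L}$ needed for superpolynomial survival. We have not found these three statements in the literature for this graph model.

The main restriction is $\mu\le\mu_0$. Because the dynamics is not monotone, coexistence at small $\mu$ does not imply coexistence at large $\mu$, where the parasites may destroy the reservoir. That regime remains open. So does a proof of the Bethe lattice phase diagram proposed in Ref. [13].
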